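\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{opm}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CA}{\mathfrak{A}}
\newcommand{\CB}{\mathfrak{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}
\newcommand{\twosided}{\mathbin{{*}{*}}}

\begin{document}

\title{The rank of pseudovarieties containing the Brandt monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a pseudovariety containing the six-element Brandt
  monoid has infinite rank whenever it lies below one that is built
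  from locally finite pseudovarieties and proper pseudovarieties of
  groups by joins, semidirect products, Mal'cev products and
  localization. It follows that no level of the dot-depth hierarchy
  above level one is finitely based, and that a pseudovariety of
  aperiodic monoids of finite rank either is contained in $\pv{DA}$ or
  has unbounded dot-depth. We also show that, in every non-constant
  concatenation hierarchy based on a pseudovariety of monoids, all
  levels from $3/2$ on have infinite rank.
\end{abstract}
\maketitle

\section{Introduction}

A class of finite semigroups that is closed under division and finite
direct products is called a pseudovariety. Every pseudovariety can be
defined by pseudoidentities \cite{Rei}, and it is finitely based when
finitely many of them suffice. Given a pseudovariety $\pv V$, let
$\pv V^{(n)}$ consist of the finite semigroups whose subsemigroups on
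at most $n$ generators all lie in $\pv V$. The \emph{rank} of $\pv V$
is the least $n$ for which $\pv V=\pv V^{(n)}$, and it is infinite if
no such $n$ exists. A basis in $n$ variables forces the rank to be at
most $n$. Infinite rank therefore rules out a finite basis, although
the converse fails \cite{AS-note}. The same notions apply to monoids
and to ordered semigroups and monoids.

Almeida and Shahzamanian \cite{AS} determined the ranks of several
pseudovarieties defined by nilpotency conditions. They found that the
pseudovariety $\pv{MN}$ of Mal'cev nilpotent semigroups has rank~$4$,
while its Neumann--Taylor variant $\pv{NT}$ has infinite rank. The
latter proof uses automata designed for $\pv{NT}$. Other constructions
deal with the strongly nilpotent semigroups \cite{AKS} and with joins
of aperiodic semigroups and groups \cite{TV,Vol}. A criterion of much
wider scope is due to Sapir \cite{Sap87}: no locally finite variety
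that contains the six-element Brandt monoid $B_2^1$ is finitely based.
He carried this over to pseudovarieties generated by a finite
semigroup in \cite{Sap88}. However, most pseudovarieties that arise in
language theory are not locally finite.

The main examples are the levels of concatenation hierarchies, such as
the dot-depth and Straubing--Th\'erien hierarchies, which measure
quantifier alternation in first-order logic on words; see the survey
\cite{Pin17}. Level one of each of these two hierarchies has a finite
basis, by the theorems of Knast \cite{Kna} and Simon \cite{Sim}.
Decidable characterizations are known for level $3/2$ \cite{Arf,PW97}
and, through the work of Place and Zeitoun, for levels up to three
\cite{PZ19,PZ24}. They are given by equations whose variables are
subject to side conditions. We know of no earlier result that decides
whether level two, or any higher level, has a finite basis.

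In this paper, we remove local finiteness from Sapir's criterion. Let
$\pv G$ be the pseudovariety of all finite groups. Let $\CB$ be the
smallest class of pseudovarieties that contains the locally finite
ones and all pseudovarieties of groups other than $\pv G$, and that is
closed under subpseudovarieties, joins, one-sided and two-sided
semidirect products, Mal'cev products and localization. Let $\CA$ be
the class obtained by admitting $\pv G$ as well. Our main result
(Theorem~\ref{main}) is that \emph{every member of $\CB$ that contains
$B_2^1$, and every member of $\CA$ that contains the six-element
monoid $A_2^1$, has infinite rank}.

In particular, levels $3/2,2,5/2,\ldots$ of the dot-depth and
Straubing--Th\'erien hierarchies have infinite rank, so the theorems of
Simon and Knast have no analogue with finitely many equations at any
higher level. More strongly, a pseudovariety of aperiodic monoids of
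finite rank either is contained in $\pv{DA}$, which lies within level
two, or is contained in no level at all (Corollary~\ref{gap}). The
method also applies over an arbitrary basis: unless a concatenation
hierarchy is constant, all its levels from $3/2$ on have infinite rank
(Theorem~\ref{hierarchy}). For hierarchies based on a pseudovariety of
groups, we determine exactly which positive levels have finite rank
(Corollary~\ref{groupbases}). These results concern equational
descriptions only; they do not settle the decidability of the higher
levels. At the end of the paper, we compare $\CB$ with the nilpotent
pseudovarieties of \cite{AS}.

The proofs encode each letter by a word in which the same information
is repeated in more than $n$ blocks. When such words are assembled
from $n$ given factors, one of the blocks is never cut, so that
decoding acts on the factors as a homomorphism. This property is
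preserved by composition. We then show that composing encodings is
enough to defeat each of the operators listed above. Three ingredients
have earlier sources. The code in Lemma~\ref{reduce} is a variant of
Sapir's substitution \cite{Sap87}, for which see also
\cite[Section~2.2]{ADV}. Substituting pseudoidentities into one another
in order to handle joins, semidirect products and Mal'cev products
together is the technique of the irreducibility theorems of
\cite{MSW,AK}. Placing a group in the inverse hull of an aperiodic
semigroup, as in Proposition~\ref{properH}, is an idea of Higgins and
Margolis \cite{HM}.

\section{Preliminaries}

We use \cite{Alm,RS} as general references. All alphabets are finite
and nonempty, and $n$ always denotes a positive integer. Unless
otherwise stated, pseudovarieties are pseudovarieties of semigroups.
We write $\pv I$, $\pv{Sl}$, $\pv J$ and $\pv A$ for those of the
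trivial semigroups, the semilattices, the $\mathcal J$-trivial
semigroups and the aperiodic semigroups. The pseudovariety $\pv{DS}$
consists of the finite semigroups whose regular $\mathcal J$-classes
are subsemigroups, and $\pv{DA}=\pv{DS}\cap\pv A$. The pseudovariety
generated by $S$ is denoted by $\langle S\rangle$. When a
pseudovariety of monoids is used in place of one of semigroups, we
mean the pseudovariety of semigroups that it generates. This adds no
new monoids.

The elements of the free profinite semigroup
$\overline\Omega_B\pv S$ on an alphabet $B$ are called pseudowords.
For a pseudoword $u$, we put $u^\omega=\lim u^{k!}$ and
$u^{\omega-1}=\lim u^{k!-1}$. For $K\subseteq B^*$, we denote by
$\overline K$ the closure of $K\cap B^+$. A pseudovariety $\pv W$ is
\emph{locally finite} if its free pro-$\pv W$ semigroup
$\overline\Omega_B\pv W$ is finite for every $B$. Two subsets $K_0$
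and $K_1$ of $B^+$ are \emph{$\pv W$-inseparable} if
$\psi(K_0)\cap\psi(K_1)\ne\emptyset$ for every homomorphism $\psi$ from
$B^+$ to a member of $\pv W$. By compactness, there are then
$u_0\in\overline{K_0}$ and $u_1\in\overline{K_1}$ such that $\pv W$
satisfies $u_0=u_1$.

The \emph{localization} $\pv{LW}$ consists of the finite semigroups
$S$ with $eSe\in\pv W$ for every idempotent $e$. The \emph{Mal'cev
product} $\pv W\malcev\pv W'$ is generated by the finite semigroups $S$
that have a homomorphism $\theta$ to a member of $\pv W'$ such that
$\theta^{-1}(e)\in\pv W$ for every idempotent $e\in\theta(S)$. We write
$*$ and $\twosided$ for the one-sided and two-sided semidirect
products. It is well known that
\begin{equation}\label{operators}
  \pv W\vee\pv W',\quad \pv W*\pv W',\quad \pv W\twosided\pv W',\quad
  \pv W\malcev\pv W',\quad \pv{LW}
  \quad\subseteq\quad \pv{LW}\malcev\pv W'.
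\end{equation}
Only the semidirect products call for a comment. Consider a product
with multiplication $(s,t)(s',t')=(st'+ts',tt')$, and an idempotent
$(f,e)$. The map $(s,e)\mapsto ese$ is a homomorphism on the elements
with second component $e$. It is injective on their local monoid at
$(f,e)$, because $s=fe+ese+ef$ there. We also use the standard
equalities $\pv{DA}=\pv{LI}\malcev\pv{Sl}$ and
$\pv{DS}=\pv{LG}\malcev\pv{Sl}$.

A \emph{positive variety of languages} is a class $\V$ of regular
languages that is closed under finite unions, finite intersections,
left and right quotients, and inverse images under homomorphisms of
free monoids. It is a \emph{variety} if it is also closed under
complementation. Varieties and positive varieties correspond,
respectively, to pseudovarieties of monoids and of ordered monoids
\cite{Pin95}. The monoid $B_2^1$ is the syntactic monoid of $(ab)^*$,
and $A_2^1$ is that of the set of words over $\{a,b\}$ with no factor
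$aa$. Recall that $B_2^1\in\langle A_2^1\rangle$.

We say that a regular language $K\subseteq B^*$ is \emph{$n$-locally
in $\V$} if $\sigma^{-1}(K)\in\V$ for every homomorphism
$\sigma\colon X^*\to B^*$ with $\abs X\le n$. This property is
preserved by finite intersections and by inverse images under
homomorphisms. The next lemma connects it with rank.

\begin{lem}\label{local}
  Let $\V$ be a (positive) variety of languages and let $\pv V$ be the
  corresponding pseudovariety of (ordered) monoids. If $K\subseteq B^*$
  is $(n+2)$-locally in $\V$, then every $n$-generated submonoid of the
  (ordered) syntactic monoid of $K$ belongs to $\pv V$.
\end{lem}

\begin{proof}
  Let $\eta$ be the syntactic homomorphism and write the submonoid as
  $\eta\sigma(X^*)$, where $\sigma\colon X^*\to B^*$ and $\abs X\le n$.
  For $s,t\in B^*$, put $K_{s,t}=\{w\in X^*\mid s\sigma(w)t\in K\}$.
  Extend $\sigma$ to two new letters by $y\mapsto s$ and $z\mapsto t$.
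  Then $K_{s,t}=X^*\cap y^{-1}\sigma^{-1}(K)z^{-1}$, so $K_{s,t}\in\V$.
  There are finitely many such languages, and the preorder that
  $\eta\sigma$ induces on $X^*$ is the intersection of their syntactic
  preorders. Hence, the submonoid embeds in the product of their
  (ordered) syntactic monoids.
\end{proof}

\emph{From now on, $\V$ denotes a positive variety of languages that
contains $(ab)^*$.} A partial transformation whose domain has exactly
one element is called an \emph{arrow}.

\begin{lem}\label{loops}
  Suppose that each letter of $B$ acts on a finite set $Q$ as the
  identity, as an arrow, or as the empty map. Then
  $\{w\in B^*\mid pw=p\}\in\V$ for every $p\in Q$.
\end{lem}

\begin{proof}
  Adding a point if necessary, we may assume that $Q\ne\{p\}$. For
  $q\ne p$, define $h_q\colon B^*\to\{a,b\}^*$ as follows. Letters that
  act as the identity are erased, and those that act as the empty map
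  are sent to $aa$. A letter acting as an arrow $r\to s$ is sent to
  \begin{displaymath}
    a\ \text{ if } r\ne q=s,\qquad b\ \text{ if } r=q\ne s,\qquad
    ba\ \text{ if } r=q=s,\qquad ab\ \text{ if } r\ne q\ne s.
  \end{displaymath}
  Then $h_q(w)\in(ab)^*$ if and only if the following hold: no letter
  of $w$ acts as the empty map, the first arrow does not start at $q$,
  the last arrow does not end at $q$, and an arrow ends at $q$ exactly
  when the next one starts there. The language is thus the intersection
  of the sets $h_q^{-1}((ab)^*)$ over all $q\ne p$.
\end{proof}

\section{Blind pseudovarieties}\label{sec:blind}

An \emph{$n$-encoding} of an alphabet $A$ over an alphabet $B$
(relative to $\V$) is a monoid homomorphism $\delta\colon P\to A^*$,
where $P$ is a submonoid of $B^*$, with the following properties:
\begin{enumerate}[label=(E\arabic*)]
\item $\delta^{-1}(K)$ is regular for every regular $K\subseteq A^*$;
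\item $P$ is $n$-locally in $\V$;
\item for every homomorphism $\sigma\colon X^*\to B^*$ with
  $\abs X\le n$, there is a homomorphism $\tau\colon X^*\to A^*$ that
  agrees with $\delta\sigma$ on $\sigma^{-1}(P)$.
\end{enumerate}
For example, every homomorphism $B^*\to A^*$ is an $n$-encoding.

\begin{lem}\label{compose}
  Let $\delta\colon P\to A^*$ be an $n$-encoding over $B$.
  \begin{enumerate}
  \item If $K\subseteq A^*$ is $n$-locally in $\V$, then so is
    $\delta^{-1}(K)$.
  \item If $\delta'\colon P'\to B^*$ is an $n$-encoding of $B$, then
    $\delta\delta'\colon\delta'^{-1}(P)\to A^*$ is an $n$-encoding of
    $A$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $\sigma$ and $\tau$ as in (E3), we have
  $\sigma^{-1}(\delta^{-1}(K))=\sigma^{-1}(P)\cap\tau^{-1}(K)$. This
  proves (1). In (2), property (E1) is clear, and (E2) follows from (1)
  applied to $\delta'$ and $P$. For (E3), use that property first for
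  $\delta'$ and $\sigma$, and then for $\delta$ and the resulting
  homomorphism.
\end{proof}

We say that $\delta$ is \emph{hidden from} a pseudovariety $\pv W$ if
there are pseudowords
\begin{displaymath}
  u_a\in\overline{\delta^{-1}(a)}\qquad(a\in A\cup\{1\})
\end{displaymath}
such that $\pv W$ satisfies $u_a=u_1$ for all $a\in A$. We call $\pv W$
\emph{$\V$-blind} if, for every $n$, every alphabet has an $n$-encoding
that is hidden from $\pv W$. Subpseudovarieties of $\V$-blind
pseudovarieties are clearly $\V$-blind.

\begin{prop}\label{witness}
  If $\pv W$ is $\V$-blind, then, for every $n$, there is a language
  that is $n$-locally in $\V$ and whose syntactic monoid is not in
  $\pv W$.
\end{prop}

\begin{proof}
  Let $\delta$ be an $n$-encoding of $\{a\}$ hidden from $\pv W$, and
  put $K=\delta^{-1}(1)$. The language $\{1\}\subseteq a^*$ is an
  inverse image of $(ab)^*$, so it belongs to $\V$. By
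  Lemma~\ref{compose}, $K$ is $n$-locally in $\V$. The syntactic
  homomorphism of $K$ sends $u_1$ to the image of a word of $K$, and
  $u_a$ to the image of a word outside $K$. Hence, the syntactic monoid
  fails the pseudoidentity $u_a=u_1$, which holds in $\pv W$.
\end{proof}

The reason for working with blindness, rather than with the conclusion
of Proposition~\ref{witness}, is that it passes to products.

\begin{prop}\label{closure}
  If $\pv W$ and $\pv W'$ are $\V$-blind, then so is
  $\pv{LW}\malcev\pv W'$.
\end{prop}

\begin{proof}
  Fix $n$ and $A$. Choose an $n$-encoding $\delta$ of $A$ over some
  alphabet $B$, hidden from $\pv W$ by pseudowords $u_a$. Next, choose
  an $n$-encoding $\delta'$ of $B$ over some alphabet $C$, hidden from
  $\pv W'$ by pseudowords $v_b$. We show that the $n$-encoding
  $\delta\delta'$ is hidden from $\pv{LW}\malcev\pv W'$. Put
  \begin{displaymath}
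    e=v_1^\omega,\qquad f_b=v_1^\omega\,v_b\,v_1^{\omega-1}
    \quad(b\in B),
  \end{displaymath}
  and let $\varphi\colon\overline\Omega_B\pv S\to\overline\Omega_C\pv S$
  be the continuous homomorphism with $\varphi(b)=f_b$. We have
  $f_b=ef_be$, and $\pv W'$ satisfies $f_b=e$.

  The set $\overline{\delta'^{-1}(1)}$ is a closed subsemigroup, so it
  contains $v_1^\omega$ and $v_1^{\omega-1}$. Hence
  $f_b\in\overline{\delta'^{-1}(b)}$, and thus
  $\varphi(w)\in\overline{\delta'^{-1}(w)}$ for every $w\in B^+$. By
  continuity,
  \begin{displaymath}
    \varphi(u_a)\in\overline{(\delta\delta')^{-1}(a)}
    \qquad(a\in A\cup\{1\}).
  \end{displaymath}

  Let $\theta\colon S\to T$ be a homomorphism of finite semigroups such
  that $T\in\pv W'$ and the preimages of idempotents lie in $\pv{LW}$.
  Let $\eta\colon\overline\Omega_C\pv S\to S$ be a continuous
  homomorphism. The elements $\eta(e)$ and $\eta(f_b)$ all have the same
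  idempotent image under $\theta$. They therefore lie in a subsemigroup
  $U\in\pv{LW}$, and in fact in $\eta(e)U\eta(e)\in\pv W$. Thus,
  $\eta\varphi$ takes its values in a member of $\pv W$, which gives
  $\eta\varphi(u_a)=\eta\varphi(u_1)$. Such semigroups $S$ generate
  $\pv{LW}\malcev\pv W'$, so this pseudovariety satisfies
  $\varphi(u_a)=\varphi(u_1)$ for all $a\in A$.
\end{proof}

It remains to produce encodings. They all come from the next lemma.
Given disjoint alphabets $B_1,\ldots,B_m$, a word of
$B_1^+\cdots B_m^+$ has a unique factorization $w_1\cdots w_m$ with
$w_i\in B_i^+$. We call $w_i$ its \emph{$i$th block}.

\begin{lem}\label{repeat}
  Let $m=n+1$, let $B$ be the disjoint union of $B_1,\ldots,B_m$, and
  let $R\subseteq B_1^+\cdots B_m^+$ be such that $R^*$ is $n$-locally
  in $\V$. Let $d\colon R\to A\cup\{1\}$ have regular fibers. Suppose
  that, for each $i$, the value $d(w)$ depends only on the $i$th block
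  of $w$. Then $d$ extends to an $n$-encoding $\delta\colon R^*\to A^*$.
\end{lem}

\begin{proof}
  A word of $R^*$ has a unique factorization into words of $R$,
  obtained by cutting it wherever a letter of $B_m$ is followed by one
  of $B_1$. So $d$ extends to a homomorphism $\delta$. Property (E1)
  holds because regular languages are closed under inverse
  homomorphisms and regular substitutions, and (E2) is assumed.

  Let $\sigma\colon X^*\to B^*$ with $\abs X\le n$. As $m>n$, there is
  an index $i$ such that none of the words $\sigma(x)$, with $x\in X$,
  ends with a letter of $B_i$. For $v\in B_i^+$, let $d_i(v)=d(w)$ if
  $v$ is the $i$th block of some $w\in R$, and let $d_i(v)=1$ otherwise.
  Define $\tau(x)=d_i(v_1)\cdots d_i(v_k)$, where $v_1,\ldots,v_k$ are
  the maximal factors of $\sigma(x)$ in $B_i^+$, from left to right.

  Suppose that $\sigma(x_1\cdots x_l)\in R^*$. The maximal factors of
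  this word in $B_i^+$ are the $i$th blocks of its successive factors
  from $R$. By the choice of $i$, each of them lies within a single
  $\sigma(x_j)$. So they are precisely the maximal factors in $B_i^+$ of
  $\sigma(x_1),\ldots,\sigma(x_l)$, in order. It follows that
  $\delta\sigma(x_1\cdots x_l)=\tau(x_1\cdots x_l)$.
\end{proof}

We often apply this through the following special case. Let $m=n+1$,
let $D_1,\ldots,D_m$ be disjoint copies of an alphabet $D$, and let
$c_0,\ldots,c_m$ be further letters. The copy over $D_i$ of
$K\subseteq D^*$ is denoted by $K^{[i]}$. Put
\begin{equation}\label{format}
  F=c_0D_1^*c_1D_2^*c_2\cdots D_m^*c_m.
\end{equation}
The language $F^*$ is read along a cycle with loops in which each
letter labels a single edge, so $F^*\in\V$ by Lemma~\ref{loops}.

\begin{lem}\label{pair}
  Let $\pv W$ be a pseudovariety. Suppose that, for every $n$, there
  are an alphabet $D$ and regular languages $R_0,R_1\subseteq F$ such
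  that:
  \begin{enumerate}[label=(\roman*)]
  \item for each $i$, a word of $R_0$ and a word of $R_1$ never have
    the same factor between $c_{i-1}$ and $c_i$;
  \item $(R_0\cup R_1)^*$ is $n$-locally in $\V$;
  \item $R_0$ and $R_1$ are $\pv W$-inseparable.
  \end{enumerate}
  Then $\pv W$ is $\V$-blind.
\end{lem}

\begin{proof}
  Fix $n$ and $A$. For each $a\in A$, take a separate copy of the
  alphabet of $F$, and indicate it by a superscript $a$. Put
  $R=\bigcup_a(R_0^a\cup R_1^a)$, and define $d$ to be $1$ on $R_0^a$
  and $a$ on $R_1^a$. Let $B_i$ consist of all copies of the letters in
  $D_i\cup\{c_i\}$, with the copies of $c_0$ added to $B_1$. By (i),
  each block determines the value of $d$.

  The language $(\bigcup_aF^a)^*$ belongs to $\V$ by
  Lemma~\ref{loops}, applied to a bouquet of cycles with loops. A word
  of this language is in $R^*$ if and only if, for each $a$, erasing
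  the letters of the other copies leaves a word of
  $(R_0^a\cup R_1^a)^*$. So $R^*$ is $n$-locally in $\V$ by (ii), and
  Lemma~\ref{repeat} provides an $n$-encoding $\delta$ of $A$.

  By (iii), $\pv W$ satisfies $r_0=r_1$ for some
  $r_0\in\overline{R_0}$ and $r_1\in\overline{R_1}$. Let $u_1$ be the
  product of the copies $r_0^a$ in a fixed order, and obtain $u_a$ from
  it by replacing $r_0^a$ with $r_1^a$. These pseudowords show that
  $\delta$ is hidden from $\pv W$.
\end{proof}

\section{Locally finite pseudovarieties}

We first show that arbitrarily large alphabets can be encoded over
alphabets of bounded size.

\begin{lem}\label{reduce}
  Every alphabet $A$ has an onto $n$-encoding over an alphabet with at
  most $(2n+3)^2$ letters.
\end{lem}

\begin{proof}
  Put $m=n+1$ and $s=\abs A$. If $s\le(2m+1)^2$, take the identity map.
  Otherwise, by Lemma~\ref{compose} and induction on $s$, it suffices
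  to find an onto $n$-encoding over an alphabet with fewer than $s$
  letters.

  Let $r=\lceil\sqrt s\,\rceil$ and regard $A$ as a subset of
  $\{1,\ldots,r\}^2$. For $1\le l\le m$, let
  $B_l=\{y_{i,l},z_{i,l}\mid 1\le i\le r\}$. The total number of
  letters is $2mr<(\sqrt s-1)(\sqrt s+1)<s$. Let $R$ consist of the
  words
  \begin{displaymath}
    w_{i,j}=y_{i,1}z_{j,1}\,y_{i,2}z_{j,2}\cdots y_{i,m}z_{j,m}
    \qquad(1\le i,j\le r).
  \end{displaymath}
  Put $d(w_{i,j})=(i,j)$ if $(i,j)\in A$, and $d(w_{i,j})=1$ otherwise.
  Each block determines $(i,j)$.

  A word belongs to $R^*$ if and only if two conditions hold. First,
  when the first subscripts are ignored, it is a power of
  $y_1z_1\cdots y_mz_m$. Second, for all $i$ and all $l<m$, its
  projections to $\{y_{i,l},y_{i,l+1}\}$ and to
  $\{z_{i,l},z_{i,l+1}\}$ lie in $(y_{i,l}y_{i,l+1})^*$ and
  $(z_{i,l}z_{i,l+1})^*$, respectively. The first condition defines a
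  language in $\V$ by Lemma~\ref{loops}, and the second defines an
  intersection of inverse images of $(ab)^*$. Hence $R^*\in\V$, and
  Lemma~\ref{repeat} applies.
\end{proof}

\begin{prop}\label{locfin}
  Every locally finite pseudovariety $\pv W$ is $\V$-blind.
\end{prop}

\begin{proof}
  Fix $n$ and $A$, and let $s$ be the order of the free pro-$\pv W$
  semigroup on $(2n+3)^2$ generators. Take an alphabet $A'$ with more
  than $s\abs A$ letters, and an encoding $\delta$ of $A'$ as in
  Lemma~\ref{reduce}. Choose a preimage word for each letter of $A'$.
  Among these nonempty words, some $\abs A+1$ are equal over $\pv W$.
  Let $h\colon A'^*\to A^*$ map the corresponding letters bijectively
  onto $A\cup\{1\}$ and erase the others. Then $h\delta$ is an
  $n$-encoding of $A$ hidden from $\pv W$.
\end{proof}

\section{Pseudovarieties of groups}

The pseudovariety $\pv G$ behaves differently from its proper
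subpseudovarieties. We start with the latter.

\begin{prop}\label{properH}
  Every pseudovariety of groups $\pv H\ne\pv G$ is $\V$-blind.
\end{prop}

\begin{proof}
  Let $G$ be a finite group outside $\pv H$. The least normal subgroup
  of $G$ with quotient in $\pv H$ is nontrivial; fix an element
  $g_1\ne1$ in it. Given $n$, we construct languages as in
  Lemma~\ref{pair}.

  \emph{The automaton.} Let $\Lambda$ be the graph formed by $\abs G$
  cycles of length $2n+2$, one for each $g\in G$, that share a single
  vertex $o$. Let $Y$ be its vertex set. Orient the edges of each cycle
  alternately, with the two edges at $o$ pointing away from $o$. Then
  $\Lambda$ has no directed path of length two. Label the edges by a map
  $\lambda$ to $G$, which is $g$ on one edge of the cycle for $g$ and
  $1$ on its other edges.

  Let $Q=\{p\}\cup(Y\times G)$, where $p$ is a new state. The alphabet
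  $D$ consists of the edges of $\Lambda$ and of letters $\alpha_q$ and
  $\beta_q$ for $q\in Q$. An edge $e$ from $v$ to $v'$ acts on $Q$ by
  \begin{displaymath}
    (v,g)\mapsto(v',g\lambda(e))\qquad(g\in G),
  \end{displaymath}
  and is undefined elsewhere. The letters $\alpha_q$ and $\beta_q$ act
  as the arrows $p\to q$ and $q\to p$. All these maps are injective. A
  nonempty word that is not a single edge acts as an arrow or as the
  empty map. Put
  \begin{displaymath}
    S_q=\{w\in D^*\mid pw=q\},\qquad T_q=\{w\in D^*\mid qw=p\},\qquad
    L=S_p.
  \end{displaymath}

  \emph{The language $L$ is $n$-locally in $\V$.} Let
  $\sigma\colon X^*\to D^*$ with $\abs X\le n$. At most $n$ edges have
  the form $\sigma(x)$, so these edges form a forest. Hence, there is a
  map $\gamma\colon Y\to G$ such that $\gamma(v')=\gamma(v)\lambda(e)$
  for each such edge $e$ from $v$ to $v'$. Give the state $(v,g)$ the two
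  coordinates $v$ and $g\gamma(v)^{-1}$, and give $p$ the coordinates
  $p$ and $p$. A state is determined by its coordinates.

  Let $x\in X$ act on the coordinate sets $Y\cup\{p\}$ and $G\cup\{p\}$
  as follows. If $\sigma(x)$ is an edge from $v$ to $v'$, then $x$ acts
  as the arrow $v\to v'$ on the first set and as the identity on the
  second. If $\sigma(x)$ acts as an arrow, then $x$ acts on each set as
  the arrow between the corresponding coordinates. If $\sigma(x)$ acts
  as the identity or as the empty map, then $x$ does the same on both
  sets. In every case, $\sigma(x)$ is defined at a state exactly when
  $x$ is defined at both its coordinates, and the images correspond.
  Thus, $\sigma^{-1}(L)$ is the intersection of two languages of the
  kind described in Lemma~\ref{loops}.

  \emph{Conditions (i) and (ii).} For $q\in Q$, put
  \begin{displaymath}
    R(q)=c_0\,S_q^{[1]}\,c_1\cdots S_q^{[m-1]}\,c_{m-1}\,T_q^{[m]}\,c_m .
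  \end{displaymath}
  Let $q_0=(o,1)$ and $q_1=(o,g_1)$, and put $R_1=R(q_1)$ and
  $R_0=\bigcup_{q\ne q_1}R(q)$. The sets $S_q$ are pairwise disjoint. So
  are the sets $T_q$, by injectivity. This gives (i).

  For $i<m$, let $\pi_i$ be the homomorphism to $D^*$ that sends the
  letters of $D_i$ and $D_m$ to their originals, sends $c_m$ to
  $\alpha_p$, and erases all other letters. The letter $\alpha_p$ fixes
  $p$ and is undefined elsewhere. So a word of $F^*$ lies in
  $\pi_i^{-1}(L)$ if and only if each of its factors from $F$, with
  $w_j\in D^*$ copied between $c_{j-1}$ and $c_j$, satisfies
  $pw_iw_m=p$. Since $w_m$ acts injectively, it follows that
  \begin{displaymath}
    (R_0\cup R_1)^*=F^*\cap\bigcap_{i<m}\pi_i^{-1}(L).
  \end{displaymath}
  This gives (ii).

  \emph{Condition (iii).} Let $\psi\colon D^*\to H$ be a homomorphism
  with $H\in\pv H$. The submonoid $\psi(L)$ is a subgroup. From
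  $L\alpha_q\subseteq S_q$ and $S_q\beta_q\subseteq L$, we see that
  $\psi(S_q)$ is the coset $C_q=\psi(L)\psi(\alpha_q)$. Dually,
  $\psi(T_q)=\psi(\beta_q)\psi(L)=C_q^{-1}$. If $qe=q'$ for an edge $e$,
  then $C_q\psi(e)=C_{q'}$.

  Extend $\psi$ and $\lambda$ to walks in $\Lambda$, inverting the
  values on edges that are traversed backwards. A closed walk $z$ at $o$
  lifts to a walk from $(o,1)$ to $(o,\lambda(z))$, so that
  \begin{equation}\label{cosets}
    C_{(o,1)}\,\psi(z)=C_{(o,\lambda(z))}.
  \end{equation}
  The pairs $(\psi(z),\lambda(z))$ form a subgroup of $H\times G$ that
  projects onto $G$. Hence, $N=\{\lambda(z)\mid\psi(z)=1\}$ is normal in
  $G$, and $G/N$ divides $H$. Therefore $g_1\in N$, and \eqref{cosets}
  yields $C_{q_0}=C_{q_1}$. We conclude that
  $\psi(S_{q_0})=\psi(S_{q_1})$ and $\psi(T_{q_0})=\psi(T_{q_1})$.
  Applying this to each copy $D_i$ shows that $R(q_0)$ and $R(q_1)$ have
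  the same image under every homomorphism to a member of $\pv H$. This
  gives (iii).
\end{proof}

\begin{prop}\label{allG}
  If $\V$ also contains the set of words over $\{a,b\}$ with no factor
  $aa$, then $\pv G$ is $\V$-blind.
\end{prop}

\begin{proof}
  We apply Lemma~\ref{pair} with $D_i=\{a_i\}$ and
  \begin{displaymath}
    R_0=\{c_0c_1\cdots c_m\},\qquad
    R_1=c_0a_1^+c_1\cdots a_m^+c_m .
  \end{displaymath}
  Condition (i) is clear, and (iii) holds because some positive power of
  each $a_i$ is trivial in any given finite group.

  Let $x$, $y$ and $z$ be distinct letters. Send $x$ to $ba$, $z$ to
  $ab$, $y$ to the empty word, and every other letter to $b$. A word has
  a factor in $xy^*z$ if and only if its image has a factor $aa$. So the
  set of words with no such factor belongs to $\V$. Now, $(R_0\cup R_1)^*$
  consists of the words of $F^*$ with no factor in $c_{i-1}c_i^*a_{i+1}$
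  or in $a_ic_i^*c_{i+1}$, for $1\le i<m$. This gives (ii).
\end{proof}

\section{The pseudovarieties
  \texorpdfstring{$\langle B_2^1\rangle^{(n)}$ and
    $\langle A_2^1\rangle^{(n)}$}{locally generated by B21 and A21}}

We can now prove the main result. The classes $\CB$ and $\CA$ were
defined in the introduction.

\begin{thm}\label{main}
  The following statements hold for every $n$.
  \begin{enumerate}
  \item For each $\pv W\in\CB$, there is a finite monoid
    $M\in\langle B_2^1\rangle^{(n)}\setminus\pv W$.
  \item For each $\pv W\in\CA$, there is a finite monoid
    $M\in\langle A_2^1\rangle^{(n)}\setminus\pv W$.
  \end{enumerate}
  In both cases, $M$ may be chosen with at most $(2n+7)^2$ generators.
  Consequently, every member of $\CB$ that contains $B_2^1$, and every
  member of $\CA$ that contains $A_2^1$, has infinite rank and is not
  finitely based.
\end{thm}

\begin{proof}
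  Let $\V$ be the variety of languages corresponding to the
  pseudovariety of monoids generated by $B_2^1$ in (1), and by $A_2^1$
  in (2). It contains $(ab)^*$ in both cases. By
  Propositions~\ref{locfin}, \ref{properH} and~\ref{allG}, the
  pseudovarieties from which the class is built are $\V$-blind. By
  \eqref{operators} and Proposition~\ref{closure}, so is $\pv W$.

  Proposition~\ref{witness} gives a language $K\subseteq B^*$ that is
  $(n+2)$-locally in $\V$ and whose syntactic monoid is not in $\pv W$.
  By Lemma~\ref{reduce}, $B$ has an onto $(n+2)$-encoding $\delta$ over
  an alphabet with at most $(2n+7)^2$ letters. Let $M$ be the syntactic
  monoid of $\delta^{-1}(K)$. The language $K$ is the inverse image of
  $\delta^{-1}(K)$ under any homomorphism that sends each letter of $B$
  to one of its preimages. So the syntactic monoid of $K$ divides $M$,
  and $M\notin\pv W$. By Lemmas~\ref{compose} and~\ref{local}, all
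  $n$-generated submonoids of $M$ lie in $\langle B_2^1\rangle$ or in
  $\langle A_2^1\rangle$, respectively.

  If $\pv W$ contains the relevant six-element monoid, then
  $M\in\pv W^{(n)}\setminus\pv W$. As $n$ is arbitrary, $\pv W$ has
  infinite rank.
\end{proof}

Since $M$ is a monoid, the last assertion also holds for
pseudovarieties of monoids. The hypotheses cannot be dropped. The
pseudovariety $\pv{DA}=\pv{LI}\malcev\pv{Sl}$ belongs to $\CB$, omits
$B_2^1$, and is finitely based. The pseudovariety
$\pv{BG}=\pv J\malcev\pv G$ of block groups \cite{PinBG} belongs to
$\CA$, contains $B_2^1$ but not $A_2^1$, and is finitely based as well.

\section{Concatenation hierarchies}

Let $\pv W$ be a pseudovariety of monoids. Level $0$ of the
\emph{concatenation hierarchy over $\pv W$} consists of the languages
recognized by members of $\pv W$. For an integer $k\ge0$, level $k+1/2$
consists of the finite unions of products $K_0a_1K_1\cdots a_rK_r$,
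where $r\ge0$, the $a_i$ are letters and the $K_i$ have level $k$.
Level $k+1$ is the Boolean closure of level $k+1/2$. The integer levels
are varieties of languages and the others are positive varieties
\cite{Arf,PW97}. We write $\pv W_j$ for the pseudovariety of monoids,
or of ordered monoids, that corresponds to level $j$. The hierarchy is
constant if and only if $\pv W_1=\pv W_0$.

The Straubing--Th\'erien hierarchy is the one over $\pv I$. The levels
of the dot-depth hierarchy correspond to the pseudovarieties of
(ordered) semigroups $\pv I_j*\pv{LI}$, for $j>0$ \cite{Str,PW02}.

Pin and Weil \cite{PW97} proved that $\pv W_{k+1/2}$ is the Mal'cev
product with $\pv W_k$ of the pseudovariety of ordered semigroups
defined by $x^\omega yx^\omega\le x^\omega$. (The direction of the order
is a matter of convention.) The local monoids of such ordered
semigroups are $\mathcal J$-trivial. Hence, for every integer $k\ge0$,
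\begin{equation}\label{step}
  \pv W_{k+1}\subseteq\pv{LJ}\malcev\pv W_k .
\end{equation}

\begin{lem}\label{levels}
  If $\pv W$ is $\V$-blind, then so is $\pv W_k$ for every integer
  $k\ge0$. If $\pv W\in\CB$, then $\pv W_k\in\CB$.
\end{lem}

\begin{proof}
  The pseudovariety $\pv J$ is contained in $\pv{LI}\malcev\pv{Sl}$. So
  it belongs to $\CB$ and, by Propositions~\ref{locfin}
  and~\ref{closure}, it is $\V$-blind. The result follows by induction
  from \eqref{step} and Proposition~\ref{closure}.
\end{proof}

The following corollary exhibits a gap among the aperiodic
pseudovarieties of finite rank. Recall that the monoids in $\pv{DA}$
lie in $\pv I_2$; see \cite{PW97}.

\begin{cor}\label{gap}
  A pseudovariety of aperiodic monoids of finite rank either is
  contained in $\pv{DA}$ or is contained in no level of the
  Straubing--Th\'erien or dot-depth hierarchies.
\end{cor}

\begin{proof}
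  If a monoid $M$ is not in $\pv{DS}$, then the five-element Brandt
  semigroup divides $M\times M$ \cite[Exercise~8.1.6]{Alm}, and hence so
  does $B_2^1$. Thus, a pseudovariety of aperiodic monoids that is not
  contained in $\pv{DA}$ contains $B_2^1$. For every integer $k$, both
  $\pv I_k$ and $\pv I_k*\pv{LI}$ belong to $\CB$ by Lemma~\ref{levels}.
  Now apply Theorem~\ref{main}.
\end{proof}

A general basis need not belong to $\CB$ or $\CA$. However, it is blind
relative to a low level of its own hierarchy, unless that hierarchy is
constant.

\begin{thm}\label{hierarchy}
  Let $\pv W$ be a pseudovariety of monoids such that
  $\pv W_1\ne\pv W_0$. For all positive integers $n$ and $k$, there is a
  finite ordered monoid that is not in $\pv W_k*\pv{LI}$ and whose
  $n$-generated submonoids all lie in $\pv W_{3/2}$. In particular,
  $\pv W_j$ has infinite rank for every $j\ge3/2$.
\end{thm}

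\begin{proof}
  Let $\V$ consist of the complements of the languages of level $3/2$.
  It is a positive variety. Over any alphabet $B$, the languages $C^*$
  with $C\subseteq B$ have level $1$, since their complements are unions
  of languages $B^*aB^*$. In particular, $\{1\}$ has level $1$. For
  $B=\{a,b\}$, the complement of $(ab)^*$ is
  \begin{displaymath}
    bB^*\cup B^*a\cup B^*aaB^*\cup B^*bbB^*,
  \end{displaymath}
  which thus has level $3/2$. So $(ab)^*\in\V$.

  We show that $\pv W$ is $\V$-blind, using Lemma~\ref{pair}. Choose a
  language $K_1\subseteq D^*$ of level $1$ that is not of level $0$, and
  let $K_0$ be its complement. For $t\in\{0,1\}$, put
  \begin{displaymath}
    R_t=c_0K_t^{[1]}c_1\cdots K_t^{[m]}c_m .
  \end{displaymath}
  Condition (i) is clear. As no monoid in $\pv W$ recognizes $K_1$, the
  images of $K_0$ and $K_1$ meet under every homomorphism from $D^*$ to
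  such a monoid. Applying this to each copy of $D$ gives (iii). Let $B$
  now be the alphabet of $F$. The language $(R_0\cup R_1)^*$ is obtained
  from $F^*$ by removing the languages
  \begin{equation}\label{errors}
    B^*c_{i-1}K_t^{[i]}c_iK_{1-t}^{[i+1]}c_{i+1}B^*
    \qquad(1\le i<m,\ t\in\{0,1\}).
  \end{equation}
  Each $K_t^{[i]}$ has level $1$ over $B$, being the intersection of
  $D_i^*$ with an inverse image of $K_t$. So the languages
  \eqref{errors} have level $3/2$, and $(R_0\cup R_1)^*\in\V$. This
  gives (ii).

  By Lemma~\ref{levels}, $\pv W_k$ is $\V$-blind. So is $\pv{LI}$, and
  hence so is $\pv W_k*\pv{LI}$, by \eqref{operators} and
  Propositions~\ref{locfin} and~\ref{closure}.
  Proposition~\ref{witness} gives a language that is $(n+2)$-locally in
  $\V$ and whose syntactic monoid is not in $\pv W_k*\pv{LI}$. By
  Lemma~\ref{local}, the ordered syntactic monoid of its complement has
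  the required properties. For the last assertion, take $k\ge j$.
\end{proof}

\begin{cor}\label{dotdepth}
  For every $j\ge3/2$, level $j$ of the Straubing--Th\'erien hierarchy
  and level $j$ of the dot-depth hierarchy have infinite rank.
\end{cor}

\begin{proof}
  Both lie between $\pv I_{3/2}$ and $\pv I_k*\pv{LI}$ for any integer
  $k\ge j$, so Theorem~\ref{hierarchy} applies with $\pv W=\pv I$.
\end{proof}

For instance, the pseudovariety generated by the power monoids of
finite $\mathcal J$-trivial monoids has infinite rank, since it is
$\pv I_2$ \cite{PS}. Over a basis of groups, the two remaining positive
levels can be settled as well.

\begin{cor}\label{groupbases}
  Let $\pv H$ be a pseudovariety of groups and let $j\ge1/2$. Then
  $\pv H_j$ has finite rank if and only if $j\le1$ and $\pv H$ is
  $\pv I$ or $\pv G$. In these cases, it is finitely based.
\end{cor}

\begin{proof}
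  The ordered pseudovarieties $\pv I_{1/2}$ and $\pv G_{1/2}$ are
  defined by $x\le1$ and $x^\omega\le1$, respectively, while $\pv I_1$
  and $\pv G_1$ consist of the monoids in $\pv J$ and in $\pv{BG}$; see
  \cite{Sim,PinBG,PW97}. All four are finitely based. Since $\pv H_1$
  contains a nontrivial semilattice, we have $\pv H_1\ne\pv H_0$, and
  Theorem~\ref{hierarchy} covers the levels $j\ge3/2$.

  Suppose that $\pv I\ne\pv H\ne\pv G$. Then $\pv H$ contains a cyclic
  group of prime order $p$. Let $B=\{a,b\}$ and let $K_i$ consist of the
  words $w\in B^*$ with $\abs w_a-\abs w_b\not\equiv i\pmod p$. The
  complement of $(ab)^*$ is $K_0\cup K_0aB^*\cup K_1bB^*$, which has
  level $1/2$. We may therefore take for $\V$ the class of complements
  of languages of level $1/2$. By Proposition~\ref{properH} and
  Lemma~\ref{levels}, $\pv H_1$ is $\V$-blind. Proposition~\ref{witness}
  and Lemma~\ref{local} now give, for every $n$, an ordered monoid
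  outside $\pv H_1$ whose $n$-generated submonoids lie in $\pv H_{1/2}$.
  So both levels have infinite rank.
\end{proof}

\section{Comparison with the nilpotent pseudovarieties}

It is shown in \cite{AS} that $\pv{MN}$ has rank $4$ and contains all
finite aperiodic inverse semigroups. The variants $\pv{NT}$, $\pv{PE}$
and $\pv{TM}$ studied there lie between $\pv{MN}$ and $\pv{BG}$, so
they all belong to $\CA$. Theorem~\ref{main} shows that none of them
belongs to $\CB$.

\begin{cor}\label{nilpotent}
  Let $\pv W\in\CB$. Some finite aperiodic Mal'cev nilpotent monoid is
  not in $\pv W$. If $B_2^1\in\pv W$, then $\pv W\cap\pv V$ has infinite
  rank for every pseudovariety $\pv V$ containing $\pv{MN}\cap\pv A$.
\end{cor}

\begin{proof}
  The pseudovariety $\pv{MN}\cap\pv A$ contains $B_2^1$ and has rank at
  most $4$, so it contains $\langle B_2^1\rangle^{(4)}$. The first
  assertion follows from Theorem~\ref{main}(1). For the second, note
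  that $\pv W\cap\pv V$ belongs to $\CB$ and contains $B_2^1$.
\end{proof}

Thus, aperiodic Mal'cev nilpotent monoids have unbounded dot-depth, and
those of dot-depth at most $k$ form a pseudovariety of infinite rank
for each $k\ge2$. Moreover, the equality $\pv{BG}=\pv J\malcev\pv G$ has
no counterpart that builds $\pv{MN}$ from $\pv J$ and the nilpotent
groups, however many of the operators in \eqref{operators} are used.

The paper \cite{AKS} compares $\pv{MN}$ with
$\pv J\malcev\pv{G_{nil}}$, where $\pv{G_{nil}}$ consists of the finite
nilpotent groups. In contrast with $\pv{MN}$, the pseudovariety
$\pv J\malcev\pv H$ has infinite rank for every pseudovariety of groups
$\pv H$ other than $\pv I$ and $\pv G$. Indeed, it belongs to $\CB$. It
also contains $B_2^1$: relating $a$ and $b$ to a generator of a cyclic
group of prime order and to its inverse gives a relational morphism
under which the preimage of the identity is the semilattice
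$\{1,ab,ba,0\}$.

Theorem~\ref{hierarchy} leaves out level one, where
Corollary~\ref{groupbases} shows that both behaviors occur.

\begin{opm}
  For which pseudovarieties of monoids $\pv W$ does $\pv W_1$ have
  finite rank?
\end{opm}

\begin{thebibliography}{99}

\bibitem{Alm}
J.~Almeida, \emph{Finite Semigroups and Universal Algebra}, World
Scientific, Singapore, 1995.

\bibitem{AK}
J.~Almeida and O.~Kl\'ima, On the irreducibility of pseudovarieties of
semigroups, \emph{J. Pure Appl. Algebra} 220 (2016).

\bibitem{AKS}
J.~Almeida, M.~Kufleitner and M.~H.~Shahzamanian, Nilpotency and strong
nilpotency for finite semigroups, arXiv:1707.06868.

\bibitem{AS}
J.~Almeida and M.~H.~Shahzamanian, The rank of variants of nilpotent
pseudovarieties, arXiv:1511.05442.

\bibitem{AS-note}
J.~Almeida and M.~H.~Shahzamanian, A note on the finite basis and
finite rank properties for pseudovarieties of semigroups,
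arXiv:1611.08089.

\bibitem{Arf}
M.~Arfi, Op\'erations polynomiales et hi\'erarchies de concat\'enation,
\emph{Theoret. Comput. Sci.} 91 (1991).

\bibitem{ADV}
K.~Auinger, I.~Dolinka and M.~V.~Volkov, Matrix identities involving
multiplication and transposition, \emph{J. Eur. Math. Soc.} 14 (2012);
arXiv:0902.1155.

\bibitem{HM}
P.~M.~Higgins and S.~W.~Margolis, Finite aperiodic semigroups with
commuting idempotents and generalizations, \emph{Israel J. Math.} 116
(2000).

\bibitem{Kna}
R.~Knast, A semigroup characterization of dot-depth one languages,
\emph{RAIRO Inform. Th\'eor.} 17 (1983).

\bibitem{MSW}
S.~Margolis, M.~Sapir and P.~Weil, Irreducibility of certain
pseudovarieties, \emph{Comm. Algebra} 26 (1998).

\bibitem{Pin95}
J.-\'E.~Pin, A variety theorem without complementation, \emph{Russian
Math. (Iz. VUZ)} 39 (1995).

\bibitem{PinBG}
J.-\'E.~Pin, $\mathrm{BG}=\mathrm{PG}$: a success story, in
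\emph{Semigroups, Formal Languages and Groups}, Kluwer, 1995.

\bibitem{Pin17}
J.-\'E.~Pin, The dot-depth hierarchy, 45 years later, in \emph{The Role
of Theory in Computer Science}, World Scientific, 2017.

\bibitem{PS}
J.-\'E.~Pin and H.~Straubing, Monoids of upper triangular matrices, in
\emph{Semigroups (Szeged, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 39,
North-Holland, 1985.

\bibitem{PW97}
J.-\'E.~Pin and P.~Weil, Polynomial closure and unambiguous product,
\emph{Theory Comput. Syst.} 30 (1997).

\bibitem{PW02}
J.-\'E.~Pin and P.~Weil, The wreath product principle for ordered
semigroups, \emph{Comm. Algebra} 30 (2002).

\bibitem{PZ19}
T.~Place and M.~Zeitoun, Going higher in first-order quantifier
alternation hierarchies on words, \emph{J. ACM} 66 (2019).

\bibitem{PZ24}
T.~Place and M.~Zeitoun, Dot-depth three, return of the J-class, in
\emph{Proceedings of LICS 2024}.

\bibitem{Rei}
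J.~Reiterman, The Birkhoff theorem for finite algebras, \emph{Algebra
Universalis} 14 (1982).

\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of Finite Semigroups},
Springer, New York, 2009.

\bibitem{Sap87}
M.~V.~Sapir, Problems of Burnside type and the finite basis property in
varieties of semigroups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 51
(1987).

\bibitem{Sap88}
M.~V.~Sapir, Sur la propri\'et\'e de base finie pour les
pseudovari\'et\'es de semigroupes finis, \emph{C. R. Acad. Sci. Paris
S\'er. I Math.} 306 (1988).

\bibitem{Sim}
I.~Simon, Piecewise testable events, in \emph{Automata Theory and
Formal Languages}, Lecture Notes in Comput. Sci. 33, Springer, 1975.

\bibitem{Str}
H.~Straubing, Finite semigroup varieties of the form $V*D$, \emph{J.
Pure Appl. Algebra} 36 (1985).

\bibitem{TV}
P.~G.~Trotter and M.~V.~Volkov, The finite basis problem in the
pseudovariety joins of aperiodic semigroups with groups,
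\emph{Semigroup Forum} 52 (1996).

\bibitem{Vol}
M.~V.~Volkov, On a class of semigroup pseudovarieties without finite
pseudoidentity basis, \emph{Internat. J. Algebra Comput.} 5 (1995).

\end{thebibliography}

\end{document}
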